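\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Av}{Av}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{No Polytope Has Only Round Facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize {\bf Abstract.}
We prove that every convex polytope of dimension $d\ge3$ has a facet that does not fit between two homothetic ellipsoids of ratio less than $9/8$. This settles the ellipsoid version of a theorem of B\'ar\'any, with a constant that is independent of the dimension.

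For concentric ellipsoids we obtain the bound $2/\sqrt3$ in all dimensions, and $\sqrt2-o(1)$ for $d\to\infty$. In no dimension can it be raised above $2$. There are also dimension-free bounds for the unit balls of $\ell_p$, $1<p<\infty$.

The proofs rest on one property of arbitrary polytopes: For each $k$ there is a facet whose volume grows at least by the factor $k$ if we add all points of its hyperplane that lie beyond fewer than $k$ of its ridges.
\end{quote}

\section*{Introduction}

In 1967, Perles and Shephard \cite{PS67} showed that certain combinatorial types cannot be the common type of all facets of a polytope. B\'ar\'any found a metric statement of this kind: There is an $\eps>0$ such that every $d$-polytope, $d\ge3$, has a facet that cannot be placed between two balls of radii $R$ and $(1+\eps)R$. This unpublished result is recorded in Kalai's survey \cite{Kalai}, in the section on facet-forming polytopes. The stronger statement for ellipsoids, which is the affinely invariant form of the question, is listed there as open.

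For $d=3$ the statement follows from Euler's formula, as some facet has at most five edges. For $d\ge4$ all facets may have arbitrarily many ridges, as in the duals of cyclic polytopes. Further, each facet comes with its own ellipsoid, and the shapes of adjacent facets need not be comparable. This freedom changes the answer to a closely related question. K.~Kuperberg, W.~Kuperberg, Matou\v sek, and Valtr \cite{KKMV99} proved that a packing of discs of bounded radius cannot cover the plane after enlargement by $1+10^{-5}$. However, answering a question of B\'ar\'any, they constructed for each $\lambda>1$ a periodic packing of ellipses whose $\lambda$-enlargements do cover the plane.

Here we prove the statement for ellipsoids, with $\eps$ independent of $d$. Every $d$-polytope has a facet for which the ratio of any two homothetic ellipsoids, one inside and one around it, is at least $9/8$. If the ellipsoids are concentric, then the ratio is at least $2/\sqrt3$ (Theorem~\ref{thm:main}). We derive this from the existence of a large ridge in some facet (Theorem~\ref{thm:ridge}), which also gives bounds for other norms.

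Let $\beta_d$ be the best constant for concentric ellipsoids in dimension $d$. Together with Theorems~\ref{thm:high} and~\ref{thm:upper} we obtain
\[
\frac{2}{\sqrt3}\le\beta_d\le2\quad\text{for all } d\ge3,
\qquad\text{and}\qquad
\liminf_{d\to\infty}\beta_d\ge\sqrt2 .
\]
These bounds can be compared with those of Ryshkov for the packing-covering constant, that is, the infimum of the ratio of covering and packing radius of a point set in $\R^n$. It lies between $\sqrt{2n/(n+1)}$ and $2$, see \cite[Prop.~7.1]{LP02}. The lower bound there comes from density estimates for congruent balls, which are not available in our setting.

Instead, we count how often a line meets the facet hyperplanes close to the polytope (Theorem~\ref{thm:levels}). The order of the hyperplanes along the line is the one used by Bruggesser and Mani \cite{BM71} for shellings. Grouping points by the number of violated inequalities is familiar from the work of Clarkson and Shor \cite{CS89}, and summing over the facets under a projection goes back to \cite{PS67}. The lower bounds then follow from estimates for a single facet.

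\section{Polytopes, levels, and roundness}

This section fixes the notation and collects the standard facts that we use. See \cite{Ziegler95} for background on polytopes and \cite{Ball97,Schneider14} for convex bodies.

\paragraph{Polytopes.}
Throughout, $P\subset\R^d$ is a convex $d$-polytope, $d\ge3$, and $n:=d-1$ is the dimension of its facets. The facets of a facet $F$ are called the {\em ridges of $F$}. A point of $\aff F$ is {\em beyond} a ridge $R$ of $F$ if it lies in the open half-space of $\aff F$ that is bounded by $\aff R$ and disjoint from $F$. If $R=F\cap F'$ for a facet $F'$ of $P$, then this means that the point violates the inequality defining $F'$.

\paragraph{Levels.}
For an integer $k\ge1$ we set
\[
F^{(k)}:=\{x\in\aff F\mid x\text{ is beyond fewer than $k$ ridges of }F\}.
\]
Thus $F^{(1)}=F$. The {\em cap} $C_R$ is the set of points of $\aff F$ that are beyond $R$ and beyond no other ridge of $F$. The set $F^{(2)}$ is the disjoint union of $F$ and its caps. We write $\vol$ for $n$-dimensional volume. The quotient $\vol F^{(k)}/\vol F$ is an affine invariant of $F$. It may be infinite.

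\paragraph{Roundness.}
Ellipsoids associated with a facet $F$ are always $n$-dimensional and lie in $\aff F$.

\begin{defi}
A facet $F$ is {\em $\rho$-round} if there is an ellipsoid $E$ with centre $c$ such that $E\subseteq F\subseteq c+\rho(E-c)$. By $\beta_d$ we denote the infimum of all $\rho$ for which there is a $d$-polytope whose facets are all $\rho$-round.
\end{defi}

\paragraph{Volumes.}
Let $B$ be the Euclidean unit ball of $\R^n$ and $\kappa_n$ its volume. We need the following three facts.
\begin{enumerate}
\item[(V1)] The Brunn--Minkowski inequality: If $S,T\subset\R^m$ are nonempty, and $S$, $T$, $S+T$ are measurable, then $\vol_m(S+T)^{1/m}\ge\vol_m(S)^{1/m}+\vol_m(T)^{1/m}$.
\item[(V2)] For $a\in\R^m$ with $|a|\le1$ and $0<\eps<1$, the unit vectors $w\in\R^m$ with $\ip aw>\eps$ form at most the fraction $e^{-m\eps^2/2}$ of the sphere \cite[Lemma~2.2]{Ball97}.
\item[(V3)] For $0<\eta\le1$, a subset of $B$ with pairwise distances at least $\eta$ has at most $(3/\eta)^n$ points. This follows by packing balls of radius $\eta/2$.
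\end{enumerate}

\section{Facets with large levels}

We first compare the facets of a polytope with their levels. The next theorem is the only place in the proofs of our lower bounds where we use that the facets belong to a common polytope.

\begin{theorem}\label{thm:levels}
For every $d$-polytope $P$ and every $k\ge1$ there is a facet $F$ with
\[
\vol F^{(k)}\ge k\vol F .
\]
\end{theorem}

\begin{proof}
Let $\nu_F$ be the outer unit normal of the facet $F$. Choose a unit vector $u$ with $\ip{\nu_F}u\ne0$ for all $F$, and call $F$ an {\em upper} facet if $\ip{\nu_F}u>0$. There are two cases.

(I) There are at least $k$ upper facets. Consider a ray that starts in $P$ and has direction $u$. It meets the hyperplane of each upper facet exactly once, and it satisfies the inequalities of all other facets. Order the upper facets as the ray meets their hyperplanes, breaking ties arbitrarily. The $j$-th intersection point violates at most $j-1$ facet inequalities of $P$. Hence the ray meets $F^{(k)}$ for at least $k$ upper facets $F$.

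Let $\pi$ be the orthogonal projection onto $u^\perp$. We have shown that the sets $\pi(F^{(k)})$, for the upper facets $F$, cover $\pi(P)$ at least $k$ times. The sets $\pi(F)$ tile $\pi(P)$, and $\pi$ multiplies volumes in $\aff F$ by $\ip{\nu_F}u$. Therefore
\[
\sum_{F\text{ upper}}\ip{\nu_F}u\vol F^{(k)}\;\ge\;k\vol\pi(P)\;=\;k\sum_{F\text{ upper}}\ip{\nu_F}u\vol F ,
\]
and one of the upper facets has the required property.

(II) There are fewer than $k$ upper facets. The hyperplanes $\nu_F^\perp$ cut $\R^d$ into open cones. The cone containing $u$ has a wall in $\nu_F^\perp$ for some $F$. Let $u'$ be a generic vector in this wall. If the facet $F'$ is not parallel to $F$, then $\ip{\nu_{F'}}{u'}$ is nonzero and has the same sign as $\ip{\nu_{F'}}u$. So this number is positive for fewer than $k$ neighbours $F'$ of $F$, and negative for all other neighbours. The same holds for all directions in $\nu_F^\perp$ close to $u'$. Thus $F^{(k)}$ contains all sufficiently distant points of an $n$-dimensional cone in $\aff F$, and its volume is infinite.
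\end{proof}

For $k=2$ this gives a facet with a ridge that is almost as large as the nearby parallel sections.

\begin{theorem}\label{thm:ridge}
Every $d$-polytope has a facet $F$ with the following property. For each point $c$ in the relative interior of $F$ there is a ridge $R$ of $F$ such that
\[
\vol_{n-1}\bigl(F\cap((1-t)\aff R+tc)\bigr)\le(1+t)^{n-1}\vol_{n-1}R
\qquad\text{for all }0<t\le1 .
\]
\end{theorem}

\begin{proof}
Take $F$ from Theorem~\ref{thm:levels} with $k=2$, and let $h_R$ be the distance from $c$ to $\aff R$. Then
\[
\sum_R\vol C_R\ge\vol F=\sum_R\frac{h_R}{n}\vol_{n-1}R .
\]
Choose $R$ with $\vol C_R\ge\frac hn\vol_{n-1}R$, where $h:=h_R$.

Let $Q\subseteq\aff F$ be the polyhedron defined by the inequalities of all other ridges of $F$. Let $Q_s$ be its section parallel to $R$ at signed distance $s$ beyond $R$. So $Q_0=R$, the $Q_s$ with $s<0$ are sections of $F$, and those with $s>0$ make up $C_R$. Set
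\[
f(s):=\bigl(\vol_{n-1}Q_s/\vol_{n-1}R\bigr)^{1/(n-1)} .
\]
Suppose that $f(-th)>1+t$ for some $t$. If $s>0$ and $Q_s\ne\emptyset$, then by convexity
\[
\frac{s}{s+th}\,Q_{-th}+\frac{th}{s+th}\,Q_s\subseteq R .
\]
By (V1) we get $s(1+t)+th\,f(s)<s+th$, that is, $f(s)<1-s/h$. In particular $s<h$, and
\[
\vol C_R<\vol_{n-1}R\int_0^h(1-s/h)^{n-1}\,ds=\frac hn\vol_{n-1}R .
\]
This contradicts the choice of $R$.
\end{proof}

We can now answer the question for ellipsoids.

\begin{theorem}\label{thm:main}
Every $d$-polytope, $d\ge3$, has a facet $F$ with the following property. Let $E\subseteq F\subseteq E'$, where $E$ is an ellipsoid and $E'$ a homothetic copy of $E$ with ratio $\rho>0$. Then
\begin{enumerate}
\item[\rm(1)] $\rho\ge9/8$, and
\item[\rm(2)] $\rho\ge2/\sqrt3$ if $E$ and $E'$ are concentric.
\end{enumerate}
In particular, $\beta_d\ge2/\sqrt3$ for all $d\ge3$.
\end{theorem}

\begin{proof}
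Take $F$ from Theorem~\ref{thm:ridge}. Its property is affinely invariant, so we may assume that $E$ is a ball of radius $1$. Enlarging $E'$ about its centre by an arbitrarily small amount, we may also assume that $E$ lies in the interior of $E'$. Then the centre $c$ of the homothety from $E$ to $E'$ is an interior point of $E$. We make it the origin, so that $E'=\rho E$.

Let $R$ be the ridge given by Theorem~\ref{thm:ridge} for $c$, and measure heights along its outer normal. The ball $E$ occupies the heights in an interval $[-b,a]$ with $a,b>0$ and $a+b=2$. The ridge lies at a height $h$ with $a\le h\le\rho a$. The sections of $E$ and $\rho E$ at height $x$ are balls with squared radii $(a-x)(b+x)$ and $(\rho a-x)(\rho b+x)$, and they are empty if these numbers are negative. As $R\subseteq\rho E$ and $E\subseteq F$, Theorem~\ref{thm:ridge} gives
\begin{equation}\label{eq:radii}
\bigl(a-(1-t)h\bigr)\bigl(b+(1-t)h\bigr)\le(1+t)^2(\rho a-h)(\rho b+h).
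\end{equation}

(1) For $t=\frac13$ this reads
\[
(3a-2h)(3b+2h)\le16(\rho a-h)(\rho b+h).
\]
If $\rho<9/8$, then $3b+2h>2(\rho b+h)>0$. Also $3a-2h>8(\rho a-h)\ge0$, because $6h\ge6a>(8\rho-3)a$. Multiplying these two inequalities yields a contradiction.

(2) Here $a=b=1$. For $t=\frac12$, inequality \eqref{eq:radii} becomes $9\rho^2\ge4+8h^2\ge12$.
\end{proof}

The same facet is also far from other uniformly convex bodies.

\begin{cor}\label{cor:lp}
Let $1<p<\infty$, let $q:=\max\{p,\frac p{p-1}\}$, and let $K$ be the unit ball of $\ell_p^n$. Every $d$-polytope has a facet such that no affine image of it lies between $K$ and $\rho K$ for $\rho<(1+2^{-q})^{1/q}$.
\end{cor}

\begin{proof}
Suppose that $K\subseteq F\subseteq\rho K$ for an affine image $F$ of the facet in Theorem~\ref{thm:ridge}. Apply that theorem with $c=0$ and $t=1$, and let $L$ be the linear hyperplane parallel to $R$. With (V1) we obtain
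\[
\vol_{n-1}(K\cap L)\le2^{n-1}\vol_{n-1}R\le\vol_{n-1}(R-R).
\]
So there are $x,y\in R$ with $\|x-y\|_p\ge1$. Their midpoint lies in the boundary of $F$ and therefore has norm at least $1$. Clarkson's inequalities \cite{Clarkson36} give $\|\frac{x+y}2\|_p^q+\|\frac{x-y}2\|_p^q\le\rho^q$ for all $x,y\in\rho K$. Hence $\rho^q\ge1+2^{-q}$.
\end{proof}

\section{Facets in high dimensions}

So far we have estimated each cap separately. In high dimensions we get a better bound from Theorem~\ref{thm:levels} with $k$ exponential in $n$.

\begin{theorem}\label{thm:high}
For every $\rho<\sqrt2$ there is a $d_0$ such that every polytope of dimension $d\ge d_0$ has a facet that is not $\rho$-round.
\end{theorem}

The proof needs two lemmas on a single $\rho$-round polytope $F$. After an affine transformation we have
\begin{equation}\label{eq:F}
B\subseteq F\subseteq\rho B,\qquad F=\{x\in\R^n\mid\ip ax\le1\text{ for all }a\in A\},
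\end{equation}
where $A\subset B$ contains one vector for each ridge. We say that $x$ {\em violates} $a$ if $\ip ax>1$. In this section, ``large $n$'' refers to a threshold that depends only on the fixed constants, and not on $F$ or $k$.

\subsection{The position of the levels}

The set $F^{(k)}$ may contain points far from $F$, but these carry little volume.

\begin{lemma}\label{lem:position}
Let $1<\rho<r<\sqrt2$. There is a $\delta>0$ such that for large $n$, every $F$ as in \eqref{eq:F}, and $1\le k\le e^{\delta n}$ we have
\[
\vol F^{(k)}\le2\vol(F^{(k)}\cap rB).
\]
\end{lemma}

\begin{proof}
Choose $0<\eps<1$ with $(1+\eps)\rho<\min\{r,\sqrt2(1-\eps)\}$, and set
\[
\ell:=\lceil\eps^{-4}\rceil,\qquad
\delta:=\min\Bigl\{\frac{\eps^2}4,\ \frac{\log(1+\eps^2/6)}{2\ell}\Bigr\},\qquad S:=F^{(k)}.
\]
We use repeatedly that a point on a segment from $y$ to a point of $B$ can only violate vectors that $y$ violates.

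(I) {\em The set $S$ is contained in $\eps^{-1}B$.} Suppose that $y\in S$ and $|y|>1/\eps$. Fewer than $e^{n\eps^2/4}$ vectors are violated by $y$. By (V2), applied in $y^\perp$, there is a unit vector $w\perp y$ with $\ip aw\le\eps$ for all of them. Put $1-s:=(1-\eps)/|y|$, so that $s\ge1-\eps$. The point
\[
z:=(1-s)y+sw=(1-\eps)\frac{y}{|y|}+sw
\]
violates none of these vectors, and hence lies in $F$. But $|z|\ge\sqrt2(1-\eps)>\rho$, a contradiction.

(II) For a nonempty set $I\subseteq A$ with $|I|\le\ell$, let $S_I$ consist of all $y\in S$ that satisfy $\ip ay>1+\eps$ for all $a\in I$ and have distance at most $1-\eps$ from $\lin I$. {\em We claim that the sets $S_I$ cover $S\setminus(1+\eps)F$.}

Let $y\in S\setminus(1+\eps)F$, and let $J\neq\emptyset$ be the set of all $a\in A$ with $\ip ay>1+\eps$. We build $I\subseteq J$ greedily, starting with the empty set. Write $y=y'+y''$ with $y'\in\lin I$ and $y''\perp\lin I$. As long as some $a\in J$ has $|\ip a{y''}|>\eps$, we add it to $I$. Each step decreases $|y''|^2$ by more than $\eps^2$. By (I) we stop with $1\le|I|\le\ell$. Then $|y'|>1$, since $\ip a{y'}=\ip ay>1$ for $a\in I$.

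Suppose that $|y''|>1-\eps$. Put $w:=(1-\eps)y''/|y''|$ and $1-s:=(1-\eps)/|y'|$. Then
\[
z:=(1-s)y+sw=(1-\eps)\frac{y'}{|y'|}+\lambda y'',
\qquad\text{where }0<\lambda\le1,\quad\lambda|y''|\ge1-\eps .
\]
For $a\in J$ the second expression gives $\ip az\le1$. For $a\notin J$ the first one gives $\ip az\le1+\eps$. So $z\in(1+\eps)F$, while $|z|\ge\sqrt2(1-\eps)>(1+\eps)\rho$. This contradiction proves that $y\in S_I$.

(III) {\em The sets $S_I$ have small total volume.} Let $j\le\ell$ be the dimension of $\lin I$. The quotient $\kappa_{n-j}/\kappa_n$ is bounded by a polynomial in $n$. So for large $n$
\[
\vol S_I\le(2/\eps)^j(1-\eps)^{n-j}\kappa_{n-j}\le(1-\eps/2)^n\kappa_n .
\]
For $S_I\ne\emptyset$ define $T_I:=(1-s)S_I+sB$ with $s:=\eps/3$. This set is semialgebraic and contained in $S$. By (V1),
\[
\vol T_I\ge\Bigl(1-s+\frac{s}{1-\eps/2}\Bigr)^n\vol S_I\ge(1+\eps^2/6)^n\vol S_I .
\]
Every point of $T_I$ violates all $a\in I$, as $(1-s)(1+\eps)-s\ge1$. A point of $S$ violates fewer than $k$ vectors, so it lies in at most $k^\ell$ of the sets $T_I$. With (II) we get
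\[
\vol\bigl(S\setminus(1+\eps)F\bigr)\le k^\ell(1+\eps^2/6)^{-n}\vol S\le(1+\eps^2/6)^{-n/2}\vol S\le\tfrac12\vol S
\]
for large $n$. The lemma follows, because $\vol S$ is finite by (I) and $(1+\eps)F\subseteq rB$.
\end{proof}

\subsection{The growth of the levels}

Inside $rB$ the volume of $F^{(k)}$ grows sublinearly in $k$, up to a factor $e^{o(n)}$.

\begin{lemma}\label{lem:growth}
Let $1<\rho<r<\sqrt2$, let $r^2-1<\theta<1$, and let $\eps>0$. For large $n$, every $F$ as in \eqref{eq:F}, and all $k\ge1$ we have
\[
\vol(F^{(k)}\cap rB)\le e^{\eps n}k^\theta\vol F .
\]
\end{lemma}

\begin{proof}
We replace the logarithm of the number of violated vectors by a smooth function $H$, using exponential weights as in a Gibbs distribution. Then we construct an outward pointing vector field $X$ such that $e^{-\theta H}X$ has negative divergence away from $F$.

Choose $c$ with $\frac12<c<r^{-2}$ and $\theta c>1-c$, and put $\sigma:=\sqrt{1-c}$. Choose $0<\eta<\frac12$ with $6\eta\le\eps$ and $(1+4\eta)\rho<r$. Let
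\[
D:=rB\setminus(1+4\eta)F .
\]
This set contains the boundary sphere of $rB$. Below, $x$ ranges over $rB$, and the constants in $O(\cdot)$ depend only on $r,\theta,c,\eta$. For a vector, $O(\cdot)$ bounds its Euclidean norm.

\paragraph{The function $H$.}
Let $A'\subseteq A$ be a maximal subset with pairwise distances at least $\eta$. Let $q(z):=\lambda\max\{z,0\}^3$, where $\lambda\eta^3=1+\log(3/\eta)$. This function is twice continuously differentiable. The parameter $\tau$ runs through $[1+\eta,1+2\eta]$, and $\Av$ denotes the uniform average over this interval. Define
\[
Z_\tau(x):=\sum_{a\in A'}e^{-nq(\tau-\ip ax)},\qquad
H(x):=\Av\bigl(\log Z_\tau(x)\bigr)+\tfrac12\eta n|x|^2 .
\]
Each summand of $Z_\tau$ is at most $1$. By (V3), the vectors that $x$ does not violate contribute at most $e^{-n}$ in total. Hence
\begin{equation}\label{eq:H}
H\le\log k+\eta n\qquad\text{on }F^{(k)}\cap rB .
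\end{equation}

For fixed $x$ and $\tau$, let $\E$ denote expectation for a random $a\in A'$, chosen with probability proportional to its summand in $Z_\tau(x)$. With $m:=q'(\tau-\ip ax)\ge0$ we set
\[
b_\tau:=\E a,\qquad m_\tau:=\E m,\qquad s_\tau:=\bigl(\E(m-m_\tau)^2\bigr)^{1/2}.
\]
Note that $|b_\tau|\le1$, and that $m$ and $q''(\tau-\ip ax)$ are $O(1)$.

If $x\in D$, then $\ip ax>1+4\eta$ for some $a\in A$. By maximality of $A'$ we have $\ip ax>1+2\eta$ for some $a\in A'$. So $Z_\tau(x)\ge1$, and the random vector is violated with probability at least $1-e^{-n}$. For large $n$ this gives
\begin{equation}\label{eq:outward}
H(x)>0\qquad\text{and}\qquad\ip{b_\tau}x\ge1-3e^{-n}\ge r\sqrt c\qquad\text{for }x\in D .
\end{equation}

\paragraph{Derivatives.}
The logarithm of a summand of $Z_\tau$ has gradient $nma$ in $x$ and derivative $-nm$ in $\tau$. Differentiating and applying the Cauchy--Schwarz inequality, we find
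\begin{align*}
\nabla\log Z_\tau&=n\,\E(ma)=nm_\tau b_\tau+O(ns_\tau),\\
\dive b_\tau&=n\,\E\bigl(m\ip{a-b_\tau}a\bigr)=nm_\tau\bigl(\E|a|^2-|b_\tau|^2\bigr)+O(ns_\tau),\\
\nabla m_\tau&=-\E(q''a)+n\,\E\bigl((m-m_\tau)ma\bigr)=O(1+ns_\tau),\\
\partial_\tau m_\tau&=\E q''-ns_\tau^2 .
\end{align*}
Integrating the last equation over $\tau$ shows that $\Av(s_\tau^2)=O(1/n)$. Thus $\Av(s_\tau)=O(n^{-1/2})$ at every $x$. Put
\[
\mu:=\eta+\Av(m_\tau),\qquad w_\tau:=m_\tau/\mu,\qquad G:=\Av(m_\tau b_\tau)+\eta x .
\]
Then $\mu\ge\eta$, $\Av(w_\tau)\le1$, $\Av|\nabla w_\tau|=O(\sqrt n)$, and $\nabla H=nG+O(\sqrt n)$.

\paragraph{The vector field $X$.}
Let $K:=1/(\theta(2c-1))$. Fix a smooth function $\chi:[0,\infty)\to[1,1+K]$ that equals $1+K$ on $[0,\theta/4]$ and $1$ on $[\theta/2,\infty)$. Define
\[
X:=\Av\bigl(\chi(w_\tau)b_\tau\bigr),\qquad
\Delta_\tau:=m_\tau(1-|b_\tau|^2)-\theta\ip{b_\tau}G .
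\]
By the formulas above, $\dive X$ and $\ip X{\nabla H}$ are $O(n)$ on $rB$. As $\E|a|^2\le1$, we also have
\begin{equation}\label{eq:div}
\dive X-\theta\ip X{\nabla H}\le n\Av\bigl(\chi(w_\tau)\Delta_\tau\bigr)+O(\sqrt n).
\end{equation}

We estimate the right hand side at a point $x\in D$. Write $b_\tau=\alpha_\tau x/|x|+v_\tau$ with $v_\tau\perp x$. By \eqref{eq:outward} we have $\alpha_\tau\ge\sqrt c$ and $\ip{b_\tau}x\ge c$. Hence $1-|b_\tau|^2\le\sigma^2-|v_\tau|^2$, and $|v_\tau|\le\sigma$. The vector $\gamma:=\Av(w_\tau v_\tau)$ satisfies $|\gamma|\le\sigma$ and $\ip{b_\tau}G\ge\mu(c+\ip{v_\tau}\gamma)$. Therefore
\begin{equation}\label{eq:Delta}
\Delta_\tau/\mu\le w_\tau(\sigma^2-|v_\tau|^2)-\theta c-\theta\ip{v_\tau}\gamma .
\end{equation}
Let $T$ be the set of all $\tau$ with $w_\tau<\theta/4$, and let $p:=\Av(\mathbf 1_T)$. We use \eqref{eq:Delta} in two ways.

(I) If $w_\tau\le\theta/2$, then
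\[
\Delta_\tau/\mu\le\theta\bigl(\tfrac12(\sigma^2-|v_\tau|^2)+\sigma|v_\tau|-c\bigr)\le\theta(\sigma^2-c)=-1/K .
\]
The function $\chi(w_\tau)-1$ is nonnegative, vanishes for all other $\tau$, and equals $K$ on $T$. So
\[
\Av\bigl((\chi(w_\tau)-1)\Delta_\tau\bigr)\le-\mu p .
\]

(II) Let $V:=\Av(w_\tau|v_\tau|^2)$. Set $f_\tau:=0$ on $T$ and $f_\tau:=\theta/w_\tau$ outside $T$, so that $|f_\tau-2|\le2$. Then
\[
\theta\Av(v_\tau)=\theta\Av(\mathbf 1_Tv_\tau)+2\gamma+\Av\bigl((f_\tau-2)w_\tau v_\tau\bigr).
\]
The first term has norm at most $p$. The last one has norm at most $2\sqrt V$, by the Cauchy--Schwarz inequality. Thus
\[
V+\theta\ip{\Av(v_\tau)}\gamma\ge V+2|\gamma|^2-2\sqrt V|\gamma|-p\ge-p .
\]
Averaging \eqref{eq:Delta} now gives $\Av(\Delta_\tau)\le\mu(\sigma^2-\theta c+p)$.

Adding (I) and (II), we obtain $\Av(\chi(w_\tau)\Delta_\tau)\le-\eta(\theta c-\sigma^2)$, which is a negative constant. By \eqref{eq:div}, for large $n$,
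\begin{equation}\label{eq:negative}
\dive X-\theta\ip X{\nabla H}\le-1\qquad\text{on }D .
\end{equation}

\paragraph{Integration.}
The field $Y:=e^{-\theta\max\{H,0\}}X$ is Lipschitz continuous on $rB$. By \eqref{eq:outward} it points outward on the boundary sphere, so the divergence theorem gives $\int_{rB}\dive Y\ge0$. On $D$ we have $\dive Y\le-e^{-\theta H}$ by \eqref{eq:outward} and \eqref{eq:negative}. Almost everywhere on $(1+4\eta)F$ we have $\dive Y=O(n)$. It follows that
\[
\int_De^{-\theta H}\le O(n)\,(1+4\eta)^n\vol F .
\]
Together with \eqref{eq:H} this yields
\[
\vol(F^{(k)}\cap rB)\le\bigl(1+O(n)\,e^{\eta n}k^\theta\bigr)(1+4\eta)^n\vol F\le e^{6\eta n}k^\theta\vol F
\]
for large $n$.
\end{proof}

The theorem follows by comparing the two lemmas with Theorem~\ref{thm:levels}.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We may assume that $\rho>1$. Choose $r$ and $\theta$ with $\rho<r<\sqrt2$ and $r^2-1<\theta<1$. Take $\delta$ from Lemma~\ref{lem:position}, and apply Lemma~\ref{lem:growth} with $\eps:=(1-\theta)\delta/2$. For large $n$ and $k:=\lfloor e^{\delta n}\rfloor$, every $\rho$-round facet $F$ satisfies
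\[
\vol F^{(k)}\le2e^{\eps n}k^\theta\vol F<k\vol F .
\]
So the facet given by Theorem~\ref{thm:levels} for this $k$ is not $\rho$-round.
\end{proof}

\begin{remark}
A facet between two homothetic ellipsoids of ratio $\rho$ is $(2\rho-1)$-round. Hence for $d\to\infty$ the constant $9/8$ in Theorem~\ref{thm:main} can be replaced by $(1+\sqrt2)/2-o(1)$.
\end{remark}

\section{Polytopes with fairly round facets}

The numbers $\beta_d$ do not grow with the dimension. This follows from the classical argument with saturated packings, which also gives the upper bound for the packing-covering constant.

\begin{theorem}\label{thm:upper}
We have $\beta_d\le2$ for all $d\ge3$, and $\beta_3=1/\cos\frac\pi5$.
\end{theorem}

\begin{proof}
Let $0<\varphi<\pi/2$, and let $U$ be a maximal set of unit vectors in $\R^d$ with pairwise angles at least $\varphi$. Every direction makes an angle less than $\varphi$ with some element of $U$. So
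\[
P:=\{x\in\R^d\mid\ip ux\le1\text{ for all }u\in U\}
\]
is a polytope. Its facet with normal $u$ consists of those points $x$ with $\ip ux=1$ for which $u$ is an element of $U$ at the smallest angle from $x$. This facet contains the ball of radius $\tan(\varphi/2)$ about $u$ in its hyperplane, and it is contained in the concentric ball of radius $\tan\varphi$. The ratio of these radii tends to $2$ for $\varphi\to0$.

Every $3$-polytope has a facet with at most five edges. If such a polygon lies between concentric discs of radii $1$ and $\rho$, then one of its edges is seen from the centre at an angle of at least $2\pi/5$. This forces $\rho\cos\frac\pi5\ge1$. The regular dodecahedron attains the bound.
\end{proof}

\begin{remark}
We have not determined $\beta_d$ for any $d\ge4$. All limit points of the sequence $(\beta_d)$ lie in $[\sqrt2,2]$, but we do not know whether it converges. The best constant that is valid in all dimensions, $\inf_d\beta_d$, lies between $2/\sqrt3\approx1.155$ and $\beta_3\approx1.236$.
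\end{remark}

\end{document}
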